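# A SHORT PROOF OF THE TERMINATION THEOREM FOR SHIFT RADIX SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weitzer gave an algorithm that finds all shift radix systems with finiteness property in a compact polyhedron inside the interior of $\mathcal D_d$, and proved that it always terminates. We give a short, self-contained proof of this theorem in every dimension. Its only estimate is the triangle inequality for the shift on bounded sequences, and it yields an explicit cube containing all witnesses. Separately, we prove without a computer that $\mathcal D_2^{(0)}$ is disconnected.

## 0. Conventions

- $\mathbb N=\{1,2,\dots\}$, and $\mathbf{ra}$ is the standard inner product.
- $\|\cdot\|$ is the supremum norm, for vectors and for sequences.
- The inequalities defining a polyhedron may be strict or non-strict.
- For $\mathbf r=(r_1,\dots,r_d)\in\mathbb R^d$ put $\chi_{\mathbf r}(X):=X^d+r_dX^{d-1}+\dots+r_2X+r_1$.

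## 1. Introduction

The *shift radix system* with parameter $\mathbf r\in\mathbb R^d$, introduced by Akiyama *et al.* [1], is the first of the following two maps of $\mathbb Z^d$:
$$\tau_{\mathbf r}(\mathbf a):=(a_2,\dots,a_d,-\lfloor\mathbf{ra}\rfloor),\qquad \tau^\star_{\mathbf r}(\mathbf a):=(a_2,\dots,a_d,-\lceil\mathbf{ra}\rceil).$$
We write $\mathbf r\in\mathcal D_d$ if every orbit of $\tau_{\mathbf r}$ is finite, and $\mathbf r\in\mathcal D_d^{(0)}$ if every orbit reaches $\mathbf 0$. The latter is the *finiteness property*. It governs finite expansions both in a real base $\beta$ and in canonical number systems; see the survey [2].

Let $V_{\mathbf r}$, the *set of witnesses*, consist of all vectors obtained from the $2d$ signed unit vectors by applying $\tau_{\mathbf r}$ and $\tau^\star_{\mathbf r}$ finitely often, in any order. Put
$$P_{\mathbf r}:=\{\mathbf s\in\mathbb R^d\mid \tau_{\mathbf s}=\tau_{\mathbf r}\text{ and }\tau^\star_{\mathbf s}=\tau^\star_{\mathbf r}\text{ on }V_{\mathbf r}\}.$$
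Weitzer's first algorithm [6] describes $\mathcal D_d^{(0)}$ in a region by covering the region with sets $P_{\mathbf r}$. His general theorem [6, Theorem 3.2] states that the algorithm terminates whenever the region is a convex hull of finitely many points and lies in $\operatorname{int}(\mathcal D_d)$. This is the theorem we reprove in full (Theorem 3.2).

The proof in [6], the only one we know, has four ingredients:

- the spectral description of $\operatorname{int}(\mathcal D_d)$ from [1];
- a contracting norm from [3] for each parameter;
- continuity of the operator norm, to extend each contraction to a neighborhood;
- a finite subcover, to combine these local bounds.

We use none of these. The hypothesis leaves room to dilate the zeros of every $\chi_{\mathbf r}$ by one common factor $t>1$ without leaving $\mathcal D_d$. Hence all zeros have modulus at most $1/t$, and factoring $\chi_{\mathbf r}$ bounds all witnesses at once.

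The individual tools are not new. Lemma 2.1 and the witness criterion of Brunotte are in [1], and the partition into the sets $P_{\mathbf r}$ is from [6]. We include their short proofs. Estimating a perturbed recurrence one linear factor at a time is standard in Hyers–Ulam stability [5]. The work closest to Lemma 2.2 is that of Pethő, Thuswaldner and Weitzer [4, Sections 2 and 3], who bound tails of orbits and cycles in this way. Our contribution is to apply this estimate to whole paths of witnesses and to obtain uniformity by dilation.

The paper [6] also reports a large computation, according to which $\mathcal D_2^{(0)}$ has at least 22 components and its largest component has at least 3 holes [6, Theorem 4.1]. **We do not reprove these counts or the existence of holes.** In Section 4 we recover only the disconnectedness, by a calculation done by hand. The termination theorem does not depend on that section.

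## 2. Preliminary Results

Let $S(z_1,z_2,\dots):=(z_2,z_3,\dots)$ be the shift on bounded complex sequences. Since $\|Sz\|\le\|z\|$, the triangle inequality gives
$$\|(\mu-\nu S)z\|\ge(|\mu|-|\nu|)\,\|z\|\qquad(\mu,\nu\in\mathbb C).\tag{2.1}$$

A path generated by $\tau_{\mathbf r}$ and $\tau_{\mathbf r}^\star$ can be written as an integer sequence $a_1,a_2,\dots$. The first $d$ terms form the starting vector, and each step appends one term. Since a step only rounds,
$$|a_n+r_da_{n-1}+\dots+r_1a_{n-d}|<1\qquad(n>d).\tag{2.2}$$
We apply (2.1) to such sequences twice, reading them first forwards and then backwards.

**Lemma 2.1.** *If $\mathbf r\in\mathcal D_d$, then every zero $\lambda$ of $\chi_{\mathbf r}$ satisfies $|\lambda|\le1$.*

**Proof.** Suppose $|\lambda|>1$ and write $\chi_{\mathbf r}(X)=(X-\lambda)q(X)$. For $L\in\mathbb N$ let $a$ be the sequence of the orbit of $(0,\dots,0,L)$. It is bounded, and the first term of $z:=q(S)a$ is $L$. By (2.2) and (2.1),
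$$1\ge\|\chi_{\mathbf r}(S)a\|=\|(\lambda-S)z\|\ge(|\lambda|-1)L.$$
This fails for large $L$. □

**Lemma 2.2.** *Let the zeros $\lambda_1,\dots,\lambda_d$ of $\chi_{\mathbf r}$ have modulus at most $\rho<1$. If $\mathbf b$ is obtained from $\mathbf a\in\mathbb Z^d\setminus\{\mathbf 0\}$ by applying $\tau_{\mathbf r}$ and $\tau_{\mathbf r}^\star$ in any order, then*
$$\|\mathbf b\|\le\Big(\frac2{1-\rho}\Big)^d\|\mathbf a\|.$$

**Proof.** Let $a_1,\dots,a_N$ be the sequence of the path. Put $a_n:=0$ for $n\le0$ and $z:=(a_N,a_{N-1},\dots)$. The terms of
$$w:=(1-\lambda_1S)\cdots(1-\lambda_dS)z=(1+r_dS+\dots+r_1S^d)z$$
are the sums in (2.2), for all $n\le N$. For $n>d$ they have modulus less than $1$. For $n\le d$ they have modulus at most $(1+\sum|r_i|)\|\mathbf a\|$, and $1+\sum|r_i|\le\prod(1+|\lambda_i|)\le2^d$. Applying (2.1) to each factor gives
$$(1-\rho)^d\|\mathbf b\|\le(1-\rho)^d\|z\|\le\|w\|\le2^d\|\mathbf a\|.\qquad\square$$

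## 3. The Characterization Algorithm for Regions of $\mathcal D_d^{(0)}$

**Algorithm 1** (Weitzer [6]).

*Input:* a convex hull $H$ of finitely many points, with $H\subset\operatorname{int}(\mathcal D_d)$.

1. While the recorded sets do not cover $H$, do the following.
   - Choose any uncovered $\mathbf r\in H$, compute $V_{\mathbf r}$, and record $H\cap P_{\mathbf r}$.
   - Mark this set if the $\tau_{\mathbf r}$-orbit of every element of $V_{\mathbf r}$ reaches $\mathbf 0$.
2. Return the marked sets.

The following known facts explain why the output is correct.

**Proposition 3.1.** *Let $\mathbf r\in\mathbb R^d$.*

*(i) We have $\mathbf r\in P_{\mathbf r}$. If $\mathbf s\in P_{\mathbf r}$, then $V_{\mathbf s}=V_{\mathbf r}$ and $P_{\mathbf s}=P_{\mathbf r}$. If $V_{\mathbf r}$ is finite, then $P_{\mathbf r}$ is a convex polyhedron.*

*(ii) We have $\mathbf r\in\mathcal D_d^{(0)}$ iff the $\tau_{\mathbf r}$-orbit of every element of $V_{\mathbf r}$ reaches $\mathbf 0$.*

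**Proof.** (i) Clearly $\mathbf r\in P_{\mathbf r}$. For $\mathbf s\in P_{\mathbf r}$, the two parameters generate the same paths from the signed unit vectors, which gives both equalities. Each witness $\mathbf a$ imposes on $\mathbf s$ a condition of the form $\mathbf{sa}=j$ or $j<\mathbf{sa}<j+1$, with $j\in\mathbb Z$. This gives the last claim.

(ii) Necessity is clear. For sufficiency, note that $\lfloor u+v\rfloor-\lfloor u\rfloor\in\{\lfloor v\rfloor,\lceil v\rceil\}$, so
$$\tau_{\mathbf r}(\mathbf a+\mathbf v)-\tau_{\mathbf r}(\mathbf a)\in\{\tau_{\mathbf r}(\mathbf v),\tau^\star_{\mathbf r}(\mathbf v)\}.$$
Hence $\tau_{\mathbf r}^n(\mathbf a+\mathbf v)-\tau_{\mathbf r}^n(\mathbf a)\in V_{\mathbf r}$ for all $n$ and all $\mathbf v\in V_{\mathbf r}$. If $\mathbf a$ reaches $\mathbf 0$, then $\mathbf a+\mathbf v$ therefore reaches $V_{\mathbf r}$, and so reaches $\mathbf 0$. Every integer vector is a sum of signed unit vectors, so induction finishes the proof. □

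**Theorem 3.2.** *For every input $H$ and all choices of the points $\mathbf r$, Algorithm 1 terminates and returns a partition of $H\cap\mathcal D_d^{(0)}$ into finitely many convex polyhedra.*

**Proof.** For $t>0$ put $\mathbf r^{(t)}:=(t^dr_1,t^{d-1}r_2,\dots,tr_d)$. The zeros of $\chi_{\mathbf r^{(t)}}$ are $t$ times those of $\chi_{\mathbf r}$.

The compact set $H$ has positive distance from the complement of $\mathcal D_d$. So there is a $t>1$ with $\mathbf r^{(t)}\in\mathcal D_d$ for all $\mathbf r\in H$. By Lemma 2.1, the zeros of all $\chi_{\mathbf r}$ with $\mathbf r\in H$ have modulus at most $1/t$. By Lemma 2.2,
$$V_{\mathbf r}\subseteq[-B,B]^d\quad\text{for all }\mathbf r\in H,\qquad B:=\Big(\frac{2t}{t-1}\Big)^d.\tag{3.1}$$
In particular each pass through the loop is finite.

The set $P_{\mathbf r}$ is determined by $V_{\mathbf r}$ and two maps of $V_{\mathbf r}$ into itself. By (3.1), only finitely many sets $P_{\mathbf r}$ occur for $\mathbf r\in H$. Each pass uses a new one, because $P_{\mathbf r}$ contains the previously uncovered point $\mathbf r$. Thus the algorithm terminates.

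By Proposition 3.1, the recorded sets are disjoint convex polyhedra. The marked ones lie in $\mathcal D_d^{(0)}$ and the others are disjoint from it. □

## 4. Disconnectedness of $\mathcal D_2^{(0)}$

We enclose one point of $\mathcal D_2^{(0)}$ by a triangle whose boundary misses $\mathcal D_2^{(0)}$. The point and the three cycles used below were found by Weitzer [6, Theorem 4.1 and Appendix A]. Everything we need about them is verified here. Put
$$\mathbf u:=\tfrac1{31}(30,38),\quad\mathbf v:=\tfrac1{91}(88,112),\quad\mathbf w:=\tfrac1{99}(96,122),\quad\mathbf r_0:=\tfrac1{157}(152,193).$$
A periodic integer sequence $(a_k)_{k\in\mathbb Z}$ is a cycle of $\tau_{(x,y)}$ iff
$$e_k:=xa_{k-1}+ya_k+a_{k+1}\in[0,1)\qquad\text{for all }k.\tag{4.1}$$

**Lemma 4.1.** *The boundary of the triangle $\mathbf{uvw}$ does not meet $\mathcal D_2^{(0)}$.*

**Proof.** Each block below gives a nonzero sequence of period 14, followed by its values $e_k$ at two vertices.

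```
a_k             7   1  -8   9  -3  -5  10  -7  -1   8  -8   3   5  -9
31 e_k at u    27   0   5   9   1  30  13   3   0  26  29  29   1  25
91 e_k at v    83   0  11  31   1  86  43   5   0  80  81  87   5  69

a_k             7   2  -9  10  -3  -6  11  -7  -2  10 -10   3   6 -10
31 e_k at u    28   7  28  17   0  23  21   2  24  10  13   0   8  17
99 e_k at w    92  25  84  59   0  69  73   4  74  38  37   0  30  49

a_k             6   1  -7   8  -3  -4   8  -5  -1   7  -7   2   5  -8
91 e_k at v    59   3  32   7   4  16  89  53  85  59  14  63   8  90
99 e_k at w    63   5  34   7   6  16  97  59  91  65  16  67  10  98
```

Thus (4.1) holds at both vertices. The condition is convex in $(x,y)$, so it holds on the side joining them. □

**Lemma 4.2.** *We have $\mathbf r_0\in\mathcal D_2^{(0)}$.*

**Proof.** Write $\mathbf r_0=(x,y)$. Since $y^2<4x$, the zeros of $\chi_{\mathbf r_0}$ have modulus $\sqrt x<1$. By Lemma 2.2 all orbits are finite, so it suffices to exclude a nonzero cycle $(a_k)$.

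Suppose there is one, and put $M:=\max a_k$ and $m:=-\min a_k$. Condition (4.1) forces $M\ge1$ and $m\ge0$. Define $g_{-1}:=0$, $g_0:=1$ and $g_{j+1}:=-yg_j-xg_{j-1}$. By induction,
$$a_{k+j}=g_ja_k-xg_{j-1}a_{k-1}+\sum_{i=0}^{j-1}g_i\,e_{k+j-1-i}.\tag{4.2}$$
To five decimals, $g_1,\dots,g_7$ are
$$-1.22930,\quad0.54302,\quad0.52261,\quad-1.16818,\quad0.93007,\quad-0.01236,\quad-0.88525.$$

For $j=7$ the sum in (4.2) lies in $(-2.41,3)$. Taking $a_{k+7}=M$, and then $a_{k+7}=-m$, gives
$$M<0.8853\,m+0.012\,M+3,\qquad m<0.8853\,M+0.012\,m+2.41.$$
If $m\ge M$, the second inequality gives $m\le23$. If $m\le M-1$, the first gives $M\le20$. In both cases $M\le23$.

Choose $k$ with $a_k=M$ and put $p:=-a_{k-1}$. From (4.2) with $j=3$, and from (4.1), we get
$$M\ge a_{k+3}>g_3M+xg_2p-y,$$
$$x^2M\ge x^2a_{k-3}=yM-g_2p+xe_{k-2}-ye_{k-1}>yM-g_2p-y.$$
Solving for $p$ shows that the cycle meets the set
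$$W:=\{(-p,M)\in\mathbb Z^2\mid 1\le M\le23,\ \ 0.537M-2.27<p<0.909M+2.34\}.$$

The five points of $W$ with $M=1$ all lie on the orbit
$$\begin{gathered}-3,1,2,-3,2,1,-3,3,0,-2,3,-1,-1,3,-2,0,\\2,-2,1,1,-2,2,0,-1,2,-1,0,1,-1,1,0,0.\end{gathered}$$
For every other point of $W$, Appendix A gives a point of $W$ on its orbit with smaller $M$. By induction on $M$, every point of $W$ reaches $\mathbf 0$. This contradicts the existence of the cycle. □

**Theorem 4.3.** *The set $\mathcal D_2^{(0)}$ is disconnected.*

**Proof.** The point $\mathbf r_0=(124\mathbf u+91\mathbf v+99\mathbf w)/314$ lies inside the nondegenerate triangle $\mathbf{uvw}$, and it belongs to $\mathcal D_2^{(0)}$ by Lemma 4.2. The parameter $(0,0)\in\mathcal D_2^{(0)}$ lies outside the triangle. Now apply Lemma 4.1. □

## 5. Further Remarks

The proof of (3.1) uses only that $H$ is a compact subset of $\operatorname{int}(\mathcal D_d)$. The second algorithm of [6] requires as input a finite set containing $\bigcup_{\mathbf r\in H}V_{\mathbf r}$. There such a set is sought by an iteration that need not stop. The lattice points of the cube (3.1) always form one, although it will usually be far larger than necessary.

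The cube also bounds the number of passes of Algorithm 1. Each $P_{\mathbf r}$ with $\mathbf r\in H$ is a union of faces of the arrangement of hyperplanes $\{\mathbf s\mid\mathbf{sa}=j\}$, where $\mathbf a$ and $j$ are integral, $0<\|\mathbf a\|\le B$ and $|j|\le2^dB$. An arrangement of $h$ hyperplanes in $\mathbb R^d$ has $O_d(h^d)$ faces. Hence there are $O_d(B^{d(d+1)})$ passes.

## Appendix A. Descent Table for Lemma 4.2

Row $M$ has one entry for each $p$ in the stated range, in increasing order. An entry `p':M'` says that the orbit of $(-p,M)$ under
$$\tau_{\mathbf r_0}(b,a)=\Big(a,\,-a-b-\Big\lfloor\frac{36a-5b}{157}\Big\rfloor\Big)$$
contains $(-p',M')\in W$. For example, the first entry of row 13 records the path $-5,13,-11,1,10,-13,7,4,-11,10$.

```
 M   p
 2  -1..4   2:1 2:1 0:1 0:1 2:1 3:1
 3   0..5   3:1 0:2 0:2 0:2 3:1 3:1
 4   0..5   4:2 0:3 0:3 0:3 0:3 0:3
 5   1..6   5:4 4:3 5:4 4:3 5:4 4:3
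 6   1..7   0:4 5:3 0:4 5:3 0:4 5:3 6:5
 7   2..8   6:6 6:5 1:6 6:5 1:6 6:6 6:6
 8   3..9   6:7 7:7 2:7 2:7 7:7 6:7 7:7
 9   3..10  8:8 7:6 3:8 7:7 3:8 3:8 3:8 8:8
10   4..11  8:7 7:9 7:9 3:9 4:9 7:9 9:9 8:7
11   4..12  9:8 7:8 9:10 9:9 4:10 7:8 9:10 10:9 10:9
12   5..13  7:9 7:9 10:9 10:9 4:11 5:11 7:9 10:9 10:9
13   5..14  11:10 8:10 8:9 10:10 10:9 5:12 8:10 8:9 10:10 10:11
14   6..15  10:13 9:11 10:11 11:11 11:10 10:13 9:11 10:11 11:11 11:11
15   6..15  9:12 10:12 12:13 11:12 10:11 5:13 10:12 12:13 11:12 11:11
16   7..16  11:13 10:12 12:12 11:11 11:11 12:11 6:15 10:12 12:12 13:14
17   7..17  11:15 11:13 11:13 13:14 13:13 13:12 10:14 7:16 11:13 13:15 14:14
18   8..18  12:15 11:14 13:15 14:14 14:13 12:16 7:17 8:17 15:17 14:16 14:14
19   8..19  13:17 12:14 15:17 14:16 14:14 15:14 12:16 8:18 9:18 15:16 15:16 15:16
20   9..20  13:16 16:17 15:16 15:16 15:16 14:15 13:18 8:19 9:19 16:17 15:16 16:16
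21  10..21  14:17 13:16 17:18 16:16 15:15 11:17 13:17 9:20 14:17 13:16 17:18 18:18
22  10..22  14:18 16:18 16:17 17:17 12:17 11:17 13:18 14:19 14:18 16:18 16:17 17:17 19:19
23  11..23  16:20 15:18 17:18 18:18 17:17 18:18 12:18 14:19 16:20 15:18 17:18 17:18 17:18
```
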